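\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sP}{\mathsf P}

\begin{document}

\title[The Palais-Smale condition with variable intensities]{Mean field equations with variable intensities and Toda systems: validity and failure of the Palais-Smale condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Palais-Smale condition for Onsager's mean field equation with finitely many vortex intensities on a closed surface, and for Toda systems.

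We first describe every divergent sequence of almost critical points by a finite tree of bubbles and compute its energy.

We then show that the condition holds for generic parameters when the intensities have the same sign, and in the sinh-Gordon and Tzitz\'eica cases. For every other choice of intensities it fails, at every level, on an open set of parameters. We also prove the condition for singular Toda systems of finite or affine type at non-resonant parameters. Among competitive Liouville systems with positive semidefinite matrix, its generic validity characterizes the Toda systems.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
-\Delta u=\sum_{i=1}^n\rho_i\al_i\left(\frac{h_ie^{\al_iu}}{\int_Mh_ie^{\al_iu}\,dV_g}-1\right)
\end{equation}
on a closed connected surface $(M,g)$ of unit area. Here $n\ge2$, the intensities $\al_i$ are distinct non-zero real numbers, the $h_i$ are smooth and positive, and $\rho\in(0,\infty)^n$.

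The equation comes from Onsager's statistical theory of point vortices \cite{ons}, in the deterministic form of \cite{ss}. If the intensities are distributed according to $\mathcal P=\sum_i\tau_i\delta_{\al_i}$, then $\rho=\lambda(\tau_1,\dots,\tau_n)$, where $-\lambda$ is proportional to the inverse temperature. Solutions are the critical points of
\begin{equation}\label{func}
J_\rho(u)=\frac12\int_M|\nabla u|^2\,dV_g-\sum_{i=1}^n\rho_i\log\int_Mh_ie^{\al_iu}\,dV_g
\end{equation}
on the space $\mathring H^1(M)$ of $H^1$ functions with zero average. For large $\rho$ the functional is unbounded from below, and min-max methods give only sequences with $J_\rho(u_k)$ bounded and $J'_\rho(u_k)\to0$. The \emph{Palais-Smale condition} holds if every such sequence has a convergent subsequence. We denote by $\mathcal F$ the set of $\rho\in(0,\infty)^n$ for which it fails.

\medskip

With the single intensity $\al_1=1$ one obtains the standard mean field equation, whose solutions can blow up only at $\rho\in8\pi\N$, see \cite{bm,ls}. The corresponding question for Palais-Smale sequences remained open for a long time, and from \cite{st} onwards it was avoided by means of Struwe's monotonicity trick \cite{str}. Partial results are due to Ohtsuka and Suzuki \cite{os} and to Malizia \cite{mal}, who assumed a bound on the Morse index. Recently Malchiodi, Malizia and Martinazzi \cite{mmm} proved the quantization for arbitrary Palais-Smale sequences of this functional.

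For two intensities $(1,a)$, equation \eqref{eq} includes the sinh-Gordon equation ($a=-1$) and the Tzitz\'eica equation ($a=-\frac12$), see \cite{bjmr,jy2}. The case $a\in(0,1)$ was studied by Jevnikar and Yang \cite{jy}. They found that the local masses may range over the arc
$$
\mathcal C_a=\Bigl\{m\in\R^2:\ (m_1+am_2)^2=8\pi(m_1+m_2),\ \ \max\bigl\{8\pi,\tfrac{8\pi}a-8\pi\bigr\}<m_1+am_2<\tfrac{8\pi}a\Bigr\}.
$$
They proved existence for $a<\frac12$, $\rho_1\notin8\pi\N$ and $\rho_2<\frac{8\pi}{a^2}-\frac{16\pi}a$ through the monotonicity trick, and noted that the validity of the Palais-Smale condition is unknown. To our knowledge it has remained so, beyond the coercive range, whenever $n\ge2$. Our first result covers every choice of intensities.

\begin{theorem}\label{th:main}
For the functional \eqref{func} the following hold.
\begin{enumerate}
\item (same sign) If all the $\al_i$ have the same sign, then every bounded subset of $\mathcal F$ lies in the zero set of a non-zero polynomial and meets each ray from the origin in finitely many points.
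\item (sinh-Gordon and Tzitz\'eica) If $n=2$ and $\al_2/\al_1\in\{-1,-2,-\frac12\}$, then the Palais-Smale condition holds whenever $\al_i^2\rho_i\notin8\pi\N$ for $i=1,2$.
\item (failure) In all other cases there is a non-empty open set $\Omega\subset(0,\infty)^n$, depending only on the $\al_i$, such that for every $\rho\in\Omega$ and every $c\in\R$ there is a sequence with
\begin{equation}\label{fail}
J_\rho(u_k)=c,\qquad J_\rho'(u_k)\to0,\qquad\|\nabla u_k\|_{L^2}\to\infty.
\end{equation}
\end{enumerate}
\end{theorem}

For the equation of \cite{jy} the exceptional set can be computed. Let
$$
\Gamma_a=\Bigl\{Nm+\Bigl(8\pi j,\frac{8\pi l}{a^2}\Bigr):\ m\in\mathcal C_a,\ \ N,j,l\in\N_0\Bigr\}.
$$

\begin{theorem}\label{th:two}
Let $n=2$ and $(\al_1,\al_2)=(1,a)$ with $a\in(0,1)$. If $a<\frac12$, assume that $\rho_1\notin8\pi\N$. Then $J_\rho$ satisfies the Palais-Smale condition if and only if $\rho\notin\Gamma_a$.
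\end{theorem}

Some comments on these statements follow.

\begin{remark}
If $\mathcal P$ has finite support in $(0,1]$, Theorem \ref{th:main} gives the Palais-Smale condition for all $\lambda$ outside a discrete set. The existence range of \cite{jy} does not meet $\Gamma_a$. Hence the min-max level constructed there is critical by the usual deformation lemma, with no perturbation of $\rho$.
\end{remark}

\begin{remark}
For harmonic maps, Palais-Smale sequences can lose energy in the necks \cite{par}. The failure in Theorem \ref{th:main} has a different origin, since we prove that the necks never carry mass. The bubbles of a Palais-Smale sequence need not be in equilibrium with each other. As a result, spherical metrics with three conical points can occur as profiles, and their areas fill intervals.
\end{remark}

\begin{remark}
No assumption on $J_\rho(u_k)$ is used in \cite{mmm}. With several intensities such an assumption is necessary, already for the sinh-Gordon equation: see Remark \ref{rem:energy}. We do not treat measures $\mathcal P$ with infinite support, nor do we determine $\mathcal F$ on the resonant hyperplanes excluded in our statements.
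\end{remark}

We turn to systems. Let $\al_1,\dots,\al_n$ now be non-zero vectors of a finite dimensional Euclidean space $\mathbb E$, and consider
\begin{equation}\label{funcsys}
J_\rho(u)=\frac12\int_M|\nabla u|^2\,dV_g-\sum_{i=1}^n\rho_i\log\int_Mh_ie^{\al_i\cdot u}\,dV_g,\qquad u\in\mathring H^1(M;\mathbb E).
\end{equation}
We allow a finite set $P\subset M$ of \emph{sources}:
$$
h_i=\tilde h_i\exp\Bigl(-4\pi\sum_{p\in P}\beta_i^p\,G(\cdot,p)\Bigr),\qquad\beta^p_i>-1,
$$
where $\tilde h_i$ is smooth and positive and $G$ is the Green function. At a critical point, the functions $\al_i\cdot u$ solve the Liouville system with parameters $|\al_j|^2\rho_j/2$ and matrix
$$
\kappa_{ij}=\frac{2\,\al_i\cdot\al_j}{|\al_j|^2}.
$$
The system is \emph{competitive} if $\kappa_{ij}\le0$ for $i\ne j$. If moreover the $\kappa_{ij}$ are integers, it is a \emph{Toda system}. This class contains the systems of all simple and all affine Lie algebras. Here too the existence theory has had to do without the Palais-Smale condition, see \cite{bat,bjmr}.

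For $p\in P$ let $\mathcal O_p\subset\R^n$ be the orbit of $0$ under the group generated by the involutions
\begin{equation}\label{refl}
R_i\sigma=\sigma+\Bigl(1+\beta_i^p-\sum_j\kappa_{ij}\sigma_j\Bigr)\mathbf e_i,\qquad i=1,\dots,n,
\end{equation}
and let
$$
\Sigma_i=\Bigl\{N+\sum_{p\in P}\omega_i^p:\ N\in\N_0,\ \omega^p\in\mathcal O_p\Bigr\}.
$$
For a Toda system, \eqref{refl} is an action of the Weyl group, and the coordinates of the points of $\mathcal O_p$ are combinations of the numbers $1+\beta^p_j$ with coefficients in $\N_0$, see \cite[Proposition 3.12]{kac}. Thus $\Sigma_i$ is closed and discrete, and $\Sigma_i=\N_0$ if $P=\emptyset$. Sets of this form appear in the a priori estimates for exact solutions in \cite{lwyz,lyz}; see also \cite{nie}.

\begin{theorem}\label{th:toda}
Consider a Toda system and suppose that $|\al_i|^2\rho_i\notin8\pi\Sigma_i$ for every $i$. Then every sequence with $J_\rho(u_k)\le C$ and $J_\rho'(u_k)\to0$ has a convergent subsequence.
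\end{theorem}

For the regular $SU(n+1)$ system the assumption reads $\rho_i\notin4\pi\N$. Integrality of the matrix is necessary.

\begin{theorem}\label{th:nontoda}
Consider a competitive system with $P=\emptyset$ which is not a Toda system. Then the conclusion of Theorem \ref{th:main}(3) holds for the functional \eqref{funcsys}.
\end{theorem}

The proofs go as follows. A divergent sequence is decomposed into a finite tree of bubbles. We record the masses and also the logarithmic lengths of the necks. To leading order, the energy is a sum over the necks of the length times the defect in the Pohozaev relation. In the same-sign case all the defects have one sign, by a version of W. Ding's isoperimetric argument (see \cite{cl}), so they vanish on the long necks. For Toda systems the masses are found from the monodromy of a flat connection, an idea used for exact solutions in \cite{jlw,lwyz}, and the energy bound then gives the sign of the integer $N$ in $\Sigma_i$. In the remaining cases we build trees whose masses vary freely and whose defects cancel.

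Section \ref{sec:blow-up} contains the blow-up analysis. In Section \ref{sec:comp} we derive the compactness statements, and in Section \ref{sec:div} we construct divergent Palais-Smale sequences.

\medskip

\begin{center}
\textbf{Notation}
\end{center}

\medskip

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For $m\in\R^n$ we set $|m|=\sum_i|m_i|$, inequalities are componentwise, and $\mathbf e_i$ is the standard basis. The indices $i$ are called \emph{species}. The Green function solves $-\Delta G(\cdot,y)=\delta_y-1$ and has zero average. We use the Moser-Trudinger inequality
$$
\log\int_Me^u\,dV_g\le\frac1{16\pi}\int_M|\nabla u|^2\,dV_g+C,\qquad u\in\mathring H^1(M),
$$
and the related fact that $e^u$ is bounded in every $L^t$, $t<\infty$, when $u$ is bounded in $H^1$ of $M$ or of a disc.

In a rooted tree, $o$ is the root, $V^-$ is the parent of the vertex $V$, and $W\prec V$ means that $W$ is a child of $V$. We often omit the index $k$ and pass to subsequences without mention. Constants $C$ do not depend on $k$.

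\section{Blow-up analysis}\label{sec:blow-up}

In this section we describe the sequences with $J_\rho'(u_k)\to0$ for the functional \eqref{funcsys}. No sign condition is imposed on the products $\al_i\cdot\al_j$. Set
$$
Z_i=\int_Mh_ie^{\al_i\cdot u_k}dV_g,\qquad f_i=\frac{\rho_ih_ie^{\al_i\cdot u_k}}{Z_i},\qquad v=\sum_i\al_i\int_MG(\cdot,y)f_i(y)\,dV_g(y).
$$
As in \cite{mal}, we write $u_k=v+w$, so that $\|\nabla w\|_{L^2}=\|J_\rho'(u_k)\|\to0$. The measures
$$
\mu=\sum_if_i\,dV_g+\sum_{p\in P}\delta_p,\qquad\lambda_i=\sum_j(\al_i\cdot\al_j)f_j\,dV_g-4\pi\sum_{p\in P}\beta_i^p\delta_p
$$
have bounded mass, and $|\lambda_i|\le C\mu$.

A \emph{chart} is a system of isothermal coordinates defined near $\overline B_1\subset\R^2$, with no source in $\overline B_1\setminus\{0\}$. In a chart, balls are Euclidean and $f_i$ denotes the density with respect to Lebesgue measure. Since $G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth there,
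\begin{equation}\label{rep}
\log f_i(x)=-\log Z_i+\psi_i(x)-\frac1{2\pi}\int_{B_1}\log|x-y|\,d\lambda_i(y),\qquad x\in B_{1/2},
\end{equation}
where $\psi_i-\al_i\cdot w$ is bounded in $C^1$. Thus $\psi_i$ is bounded in $H^1$, and $\|\nabla\psi_i\|_{L^2(B_r(x))}\le Cr+o(1)$.

Given $B_r(x)\subset B_{1/2}$, a hat denotes the push-forward of a measure under $y\mapsto(y-x)/r$. In particular $\hat f_i(z)=r^2f_i(x+rz)$. We put
\begin{equation}\label{height}
\phi_i(x,r)=2\log r-\log Z_i+\fint_{B_r(x)}\psi_i-\frac1{2\pi}\int_{B_1}\log(r+|y-x|)\,d\lambda_i(y)
\end{equation}
and $\tilde\psi_i(z)=\psi_i(x+rz)-\fint_{B_r(x)}\psi_i$. Then \eqref{rep} becomes
\begin{equation}\label{resc}
\log\hat f_i(z)=\phi_i(x,r)+\tilde\psi_i(z)+\frac1{2\pi}\int K(z,y)\,d\hat\lambda_i(y),\qquad K(z,y)=\log\frac{1+|y|}{|z-y|}.
\end{equation}

A \emph{scale} is a sequence $(x_k,r_k)$ in a chart with $x_k\to0$ and $r_k\to0$. It is \emph{marked} if the origin is a source $p$ and $-x_k/r_k$ converges to a point $\hat p$; in this case we set $\beta=\beta^p$. If there is no source, or if $|x_k|/r_k\to\infty$, the scale is \emph{unmarked} and $\beta=0$. For $m\in\R^n$ we define the charge, the slopes and the defect:
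$$
Q(m)=\sum_im_i\al_i,\qquad s_i(m)=\frac{\al_i\cdot Q(m)}{2\pi}-2(1+\beta_i),\qquad D(m)=|Q(m)|^2-8\pi\sum_i(1+\beta_i)m_i.
$$
The equation $D=0$ is the usual Pohozaev relation. Note that
\begin{equation}\label{taylor}
D(m+\delta)=D(m)+4\pi\sum_is_i(m)\delta_i+|Q(\delta)|^2.
\end{equation}

The goal of the section is the following result. The root of the tree stands for $M$ itself, with no rescaling.

\begin{theorem}\label{th:tree}
Suppose that $J_\rho'(u_k)\to0$ and that $u_k$ has no convergent subsequence. Along a subsequence there is a finite rooted tree with at least one edge, and a scale $(x_k^V,r_k^V)$ for each vertex $V\ne o$, with the following properties.
\begin{enumerate}
\item At each vertex $V$ the rescaled densities converge vaguely to
$$
\nu_i^V=F_i^V+\sum_{W\prec V}m_i^W\delta_{q^W},\qquad F_i^V\in L^1,
$$
and $\nu_i^V$ has total mass $m_i^V$, where $m^o=\rho$. The points $q^W$ are distinct, and $|m^W|\ge\e_0$, where $\e_0>0$ depends only on the $\al_i$ and $\beta_i^p$. A child $W$ is marked exactly when $q^W$ is a source or the limit of a rescaled source. If an unmarked vertex $V\ne o$ has only one child, then $F^V\ne0$.

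\item If $F^V_i\ne0$ we say that $V$ \emph{carries} $i$. In this case, for $V\ne o$,
\begin{equation}\label{profile}
F_i^V=c\exp\Bigl(\frac1{2\pi}\int K(\cdot,y)\,d\Lambda_i(y)\Bigr),\qquad\Lambda_i=\sum_j(\al_i\cdot\al_j)\nu_j^V-4\pi\beta_i\delta_{\hat p},
\end{equation}
with $c>0$, and $F_i^V$ is smooth away from the $q^W$ and $\hat p$. At the root, $F_i^o=c\,h_i\exp\bigl(\sum_j(\al_i\cdot\al_j)\int G(\cdot,y)\,d\nu^o_j(y)\bigr)$.

\item Let $Q^V,s_i^V,D^V$ be the values of $Q,s_i,D$ at $m^V$. There are \emph{lengths} $\ell^V\ge0$ with $\sum_{V\ne o}\ell^V=1$, and \emph{depths} $d_i^V\ge0$, such that
\begin{equation}\label{depth}
d_i^V=d_i^{V^-}-\ell^Vs_i^V\qquad\text{for }V\ne o,
\end{equation}
and $d_i^V=0$ whenever $V$ carries $i$.

\item For some $L_k\to\infty$, the quotient $J_\rho(u_k)/L_k$ converges to
\begin{equation}\label{energy}
\mathcal E=\frac1{4\pi}\sum_{V\ne o}\ell^V|Q^V|^2-\sum_i\rho_id_i^o=-\frac1{4\pi}\sum_{V\ne o}\ell^VD^V.
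\end{equation}
If $\mathcal E\le0$, then $d^o\ne0$.
\end{enumerate}
\end{theorem}

We shall use several times the following consequence of \eqref{depth}, obtained by multiplying by $y^V$ and summing by parts:
\begin{equation}\label{parts}
d_i^V\Bigl(y^V-\sum_{W\prec V}y^W\Bigr)=0\ \text{ for all }V\qquad\Longrightarrow\qquad d_i^o\,y^o=\sum_{V\ne o}\ell^Vs_i^Vy^V.
\end{equation}

The proof of Theorem \ref{th:tree} starts from a scale invariant estimate, which replaces the Harnack inequality available for exact solutions.

\begin{lemma}\label{lem:holder}
There are $\e_0\in(0,1)$ and $t_0>1$, depending only on the $\al_i$ and $\beta_i^p$, with the following property. If $B_{2r}(x)\subset B_{1/2}$ and $\sum_j\int_{B_{2r}(x)}f_j\le\e_0$, then
$$
\|\hat f_i\|_{L^t(B_1)}\le C\|\hat f_i\|_{L^1(B_1)}
$$
for $t=t_0$, with $C$ independent of $x$ and $r$. If $B_{2r}(x)$ contains no source, this holds for $t=4$ as well.
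\end{lemma}

\begin{proof}
Let $|z|\le1$. Then $0\le K(z,y)\le\log3$ for $|y|\ge2$, and $0\le K(z,y)\le\log\frac3{|z-y|}$ for $|y|<2$. The last two terms of \eqref{resc} are therefore bounded in $L^1(B_1)$, and Jensen's inequality gives $e^{\phi_i}\le C\|\hat f_i\|_{L^1(B_1)}$. On the other hand,
$$
e^{-\phi_i}\hat f_i(z)\le C\,e^{\tilde\psi_i(z)}\,\exp\Bigl(C_0\sum_j\int_{B_2}\log\frac3{|z-y|}\hat f_j(y)\,dy\Bigr)\,|z+x/r|^{2\beta_i^p}.
$$
Here $C_0$ depends only on the $\al_j$, and the last factor is present only if $B_{2r}(x)$ contains a source $p$. The first factor is bounded in every $L^t(B_1)$. The second is bounded in $L^{1/(C_0\e_0)}(B_1)$ by Jensen's inequality, as in \cite{bm}. The third is bounded in $L^t(B_1)$ for some $t>1$. For small $\e_0$ we conclude by H\"older's inequality.
\end{proof}

At the root we set $\phi_i=-\log Z_i$.

\begin{lemma}\label{lem:limit}
At any scale, and at the root, the following holds along a subsequence. We have $\hat f_i\rightharpoonup\nu_i=F_i+\sum_{q\in S}m_i^q\delta_q$, where $S$ is finite and $|m^q|\ge\e_0$. Moreover $\hat f_i\to F_i$ a.e. and in $L^1_{loc}$ away from $S$. Either $\phi_i\to-\infty$ and $F_i=0$, or $\phi_i$ has a finite limit and $F_i$ is as in Theorem \ref{th:tree}(2).
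\end{lemma}

\begin{proof}
We may assume that $\hat f_i\rightharpoonup\nu_i$ and $\hat\lambda_i\rightharpoonup\Lambda_i$ vaguely. For each $R$, the map $y\mapsto K(\cdot,y)\in L^1(B_R)$ is continuous and vanishes at infinity. Hence the last term of \eqref{resc} converges in $L^1_{loc}$ to the potential of $\Lambda_i$. Also $\tilde\psi_i\to0$ in $H^1_{loc}$. We may assume that both converge a.e. By Fatou's lemma $\phi_i$ is bounded from above. This gives the alternative for $\phi_i$ and the a.e. convergence.

Let $S$ be the set of points $q$ with $\sum_j\nu_j(\{q\})\ge\e_0$. Near any other point $\hat f_i$ is bounded in $L^{t_0}$ by Lemma \ref{lem:holder}, so it converges in $L^1$. Away from $S$ and $\hat p$ we have $F_i\in L^4_{loc}$, and smoothness follows by elliptic regularity. At the root the argument is the same, with $G$ in place of $K/2\pi$.
\end{proof}

A scale is a \emph{cluster} of mass $m\ne0$ if $\hat f_i\rightharpoonup m_i\delta_0$ for all $i$ and, when the scale is marked, $\hat p=0$. By Lemma \ref{lem:limit}, $|m|\ge\e_0$. A cluster $(x_k,r_k)$ is \emph{inside} a cluster $(y_k,R_k)$ if $r_k+|x_k-y_k|=o(R_k)$. The next lemma controls the region between two clusters.

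\begin{lemma}\label{lem:neck}
Let a cluster of mass $m$ lie inside a cluster of mass $m+\delta$, where $|\delta|<\e_0$. Suppose that both are marked or both are unmarked. Then
$$
D(m+\delta)=D(m),\qquad\text{and}\qquad|s_i(m)|\le C|\delta|\ \text{ whenever }\delta_i>0,
$$
with $C$ independent of the clusters.
\end{lemma}

\begin{proof}
We centre both clusters at $x_k$ and translate this point to the origin. For each fixed $\eta\in(0,1)$, the annulus $\{\eta r_k\le|x|\le R_k/\eta\}$ eventually contains no source, and the integral of $f_i$ over it tends to $\delta_i\ge0$. So Lemma \ref{lem:holder} applies with $t=4$ to the balls $B_{|y|/4}(y)$ with $r_k/2\le|y|\le3R_k$.

Let $0\le\chi\le1$ be supported in $\{r_k\le|x|\le2R_k\}$, equal to $1$ on $\{2r_k\le|x|\le R_k\}$, and such that $|x||\nabla\chi|\le C$. We have
\begin{equation}\label{neckest}
\int\chi|x|^2f_i^2\,dx\le C,\qquad\sup_y\int\frac{|x|}{|x-y|}\,\chi f_i\,dx\le C\delta_i+o(1).
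\end{equation}
For the first bound, cover the support of $\chi$ by the above balls with bounded overlap. For the second, use H\"older's inequality on $B_{|y|/4}(y)$ and note that $|x|/|x-y|\le5$ outside this ball.

Now integrate $\operatorname{div}(\chi f_i\,x)$, computing $\nabla f_i$ from \eqref{rep}. The term with $\nabla\chi$ is $o(1)$. So is the term with $\nabla\psi_i$, by \eqref{neckest} and the Cauchy-Schwarz inequality. We are left with
$$
4\pi\delta_i=\int_{B_1} T_i\,d\lambda_i+o(1),\qquad T_i(y)=\int\frac{x\cdot(x-y)}{|x-y|^2}\,\chi f_i\,dx.
$$
For $|y|\le\eta r_k$ we have $T_i=\delta_i+O(\eta)+o(1)$, and the $\lambda_i$-measure of this disc tends to $2\pi(s_i(m)+2)$. For $|y|\ge R_k/\eta$ we have $T_i=O(\eta)$. In the remaining annulus $T_i$ is bounded and the set $\{\chi\ne1\}$ has $\mu$-measure $o(1)$. Letting $k\to\infty$ and then $\eta\to0$, we obtain
\begin{equation}\label{virial}
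2\pi s_i(m)\delta_i+\sum_j(\al_i\cdot\al_j)I_{ij}=0,\qquad I_{ij}=\lim_k\int T_i\,\chi f_j\,dy.
\end{equation}
By \eqref{neckest}, $|I_{ij}|\le C\delta_i\delta_j$, which proves the bound on $s_i(m)$. Since $x\cdot(x-y)+y\cdot(y-x)=|x-y|^2$, we also have $I_{ij}+I_{ji}=\delta_i\delta_j$. Summing \eqref{virial} over $i$ and using \eqref{taylor}, we get $D(m+\delta)=D(m)$.
\end{proof}

The lemma will be combined with an algebraic fact. If $\delta\ge0$ or $\delta\le0$, then
\begin{equation}\label{alg}
D(m+\delta)=D(m)\ \text{ and }\ s_i(m)\delta_i=0\text{ for all }i\qquad\Longrightarrow\qquad\delta=0.
\end{equation}
Indeed, \eqref{taylor} gives $Q(\delta)=0$, and then $0=\sum_is_i(m)\delta_i=-2\sum_i(1+\beta_i)\delta_i$.

\begin{proof}[Proof of Theorem \ref{th:tree}]
\emph{Step 1: resolving a cluster.} Let $(y_k,R_k)$ be a cluster of mass $m$. Then $\hat\mu\rightharpoonup T\delta_0$, where $T=|m|+1$ if the cluster is marked and $T=|m|$ otherwise. Fix $\eta\in(0,\e_0/2)$ small, depending on $m$. Suppose that a cluster of mass $m'$ with the same marking lies inside this one, and that $|m-m'|\le\eta$. By Lemma \ref{lem:neck}, $m_i'\ne m_i$ implies $|s_i(m)|\le C\eta$, hence $s_i(m)=0$ if $\eta$ is small enough. So $m'=m$ by \eqref{alg}.

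Among the closed balls with centre in $\overline B_{R_k}(y_k)$ and $\mu$-measure at least $T-\eta$, choose one, $\overline B_{r_k}(x_k)$, of least radius. Since $|m|>\eta$, a single point does not qualify, so $r_k>0$. Moreover $r_k+|x_k-y_k|=o(R_k)$. At the scale $(x_k,r_k)$ the limit of $\hat\mu$ has mass at least $T-\eta$. By minimality, each of its atoms has mass at most $T-\eta$.

If $N_k\to\infty$ slowly enough, then $(x_k,N_kr_k)$ is a cluster inside $(y_k,R_k)$, with masses $m_i'=\nu_i(\R^2)$. It has the same marking, because $\eta<1$, and $|m-m'|\le\eta$. Therefore $\nu_i(\R^2)=m_i$. We say that the scale $(x_k,r_k)$ \emph{resolves} the cluster.

\medskip

\emph{Step 2: the tree.} Apply Lemma \ref{lem:limit} at the root. If $S$ were empty, the $f_i$ would be bounded in $L^{t_0}(M)$, and then $v$ and $u_k$ would be precompact in $H^1$. So $S\ne\emptyset$.

Given a vertex $V$ and a point $q$ of its set $S$, balls shrinking slowly to $q$ in the variable of $V$ form a cluster of mass $m^q$. We attach to $V$ a child $W$ whose scale resolves this cluster, we put $q^W=q$ and $m^W=m^q$, and we iterate.

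Every vertex has finitely many children. If the process did not stop, then along a diagonal subsequence we would find infinitely many clusters, each inside the previous one, with strictly decreasing values of $T$. Eventually they have the same marking, so their masses $m^{(j)}$ are distinct and decrease to a limit $m^\infty$. For large $j$, Lemma \ref{lem:neck} shows that $D(m^{(j)})=D(m^{(j+1)})$, and that $m_i^{(j)}\ne m_i^{(j+1)}$ only if $s_i(m^\infty)=0$. By \eqref{alg}, $m^{(j)}=m^\infty$ for large $j$, which is a contradiction. Thus the tree is finite, and (1) and (2) hold.

\medskip

\emph{Step 3: lengths and depths.} Put $r^o=\frac14$, $\ell^V_k=\log(r_k^{V^-}/r_k^V)\to\infty$ and $L_k=\sum_{V\ne o}\ell_k^V$. Let $\ell^V=\lim\ell_k^V/L_k$, and let $\phi_i^V$ be the value of $\phi_i$ at $V$. By \eqref{height},
$$
r\,\partial_r\phi_i(x,r)=2-\frac1{2\pi}\int_{B_1}\frac{r}{r+|y-x|}\,d\lambda_i(y)+O\bigl(\|\nabla\psi_i\|_{L^2(B_r(x))}\bigr),
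$$
which is bounded. Suppose that $r_k^V\ll r_k\ll r_k^{V^-}$. Then $(x_k^V,r_k)$ is a cluster of mass $m^V$ with the marking of $V$. Indeed, its limit measures have at least the mass of $\nu^V$ at the origin, and in total at most the mass of the atom $q^V$. At such radii the above derivative therefore tends to $-s_i^V$.

We also have $\phi_i(x_k^V,r_k^{V^-})=\phi_i^{V^-}+O(1)$, by \eqref{height} and the Poincar\'e inequality. Integrating in $\log r$ and using dominated convergence, we find
$$
\phi_i^V-\phi_i^{V^-}=(s_i^V+o(1))\,\ell_k^V.
$$
By Lemma \ref{lem:limit}, $\phi_i^V\le C$ at all vertices, and $\phi_i^V=O(1)$ if $V$ carries $i$. Since $\rho_i>0$, some vertex carries $i$. Hence the limits $d_i^V=-\lim\phi_i^V/L_k$ exist and satisfy (3). In particular $\log Z_i=(d_i^o+o(1))L_k$.

\medskip

\emph{Step 4: the energy.} Let $\Theta(x,y)=-L_k^{-1}\log\operatorname{dist}(x,y)$. Then
$$
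\frac{\|\nabla v\|_{L^2}^2}{L_k}=\frac1{2\pi}\sum_{i,j}\al_i\cdot\al_j\iint\Theta(x,y)f_i(x)f_j(y)+o(1).
$$
Let $\tau^V\le1$ be the sum of the lengths along the path from $o$ to $V$, and let $V\wedge W$ be the last common vertex of the paths from $o$ to $V$ and to $W$.

For each $V$ take a large compact set, in the variable of $V$, which avoids the points $q^W$. By (1), the corresponding subsets of $M$ contain all but an arbitrarily small part of the mass of each $f_i$. If $x$ and $y$ belong to the sets of $V$ and $W$, then $\operatorname{dist}(x,y)$ is comparable to $r_k^{V\wedge W}$. For $V=W$ this is true outside a set of pairs of arbitrarily small measure. So the distribution of $\Theta$ with respect to $f_i\otimes f_j$ converges weakly to
$$
\sum_{V,W}\Bigl(\int F_i^V\Bigr)\Bigl(\int F_j^W\Bigr)\delta_{\tau^{V\wedge W}},
$$
whose first moment is $\sum_{V\ne o}\ell^Vm_i^Vm_j^V$.

In particular, balls of radius comparable to $r_*=e^{-2L_k}$ have uniformly small mass. Lemma \ref{lem:holder} then gives $\int_{B_r(x)}f_i\le C(r/r_*)^{2-2/t_0}$ for $r\le r_*$. Hence $\Theta$ is uniformly integrable and the first moments converge. Since $\|\nabla w\|_{L^2}\to0$, we obtain the first expression in \eqref{energy}.

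Applying \eqref{parts} with $y^V=m_i^V$ and summing over $i$, we get
$$
\sum_i\rho_id_i^o=\frac1{4\pi}\sum_{V\ne o}\ell^V\bigl(|Q^V|^2+D^V\bigr),
$$
which gives the second expression. Finally, suppose that $\mathcal E\le0$ and $d^o=0$. By the first expression, $Q^V=0$ whenever $\ell^V>0$. At these vertices $D^V<0$, so the second expression is positive, a contradiction.
\end{proof}

\section{Compactness}\label{sec:comp}

We now use the energy formula \eqref{energy} to restrict the parameters at which a Palais-Smale sequence can diverge. The same-sign case relies on the lower bound for $J_\rho(u_k)$, and the Toda case on the upper bound.

\subsection{The same-sign case}

Here $\mathbb E=\R$ and $P=\emptyset$. Replacing $u$ by $-u$ if necessary, we assume that all the $\al_i$ are positive.

\begin{lemma}\label{lem:defect}
The tree of Theorem \ref{th:tree} has the following properties.
\begin{itemize}
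\item[(a)] If $V$ carries $i$, then $s_i^W<0$ for all descendants $W$ of $V$, and $s_i^V>0$ if $V\ne o$. In particular, a species is carried at most once along each path from the root.
\item[(b)] For $V\ne o$ we have $D^V\ge\sum_{W\prec V}D^W\ge0$. The first inequality is strict if $V$ has at least two children.
\end{itemize}
\end{lemma}

\begin{proof}
For $V\ne o$ let $U=\frac1{2\pi}\sum_j\al_j\int K(\cdot,y)\,d\nu_j^V(y)$, so that $F^V_i=c_ie^{\al_iU}$ with $c_i\ge0$. Since $K(z,y)\ge-\log\max\{1,|z|\}$, we have
$$
U\ge-\frac{Q^V}{2\pi}\log|z|\ \text{ for }|z|\ge1,\qquad U\ge-\frac{Q^W}{2\pi}\log|z-q^W|-C\ \text{ near }q^W,\ W\prec V.
$$
The second bound holds at the root as well, because $G$ is bounded from below. Now (a) follows from the integrability of $F_i^V$, since $Q$ does not increase from a vertex to its children.

For (b), let $m^*=\sum_{W\prec V}m^W$. Expanding the square gives $D(m^*)\ge\sum_{W\prec V}D^W$, strictly if there are two or more children. By induction from the leaves, it suffices to prove that $D^V\ge D(m^*)$ when $F^V\ne0$.

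We first check that $U(z)\to-\infty$ as $|z|\to\infty$. The ball $B_{|z|/4}(z)$ contributes $O(1)$ to $U(z)$, because the estimate of Lemma \ref{lem:holder} passes to the limit. Outside this ball $K(z,y)\le C$, and $K(z,y)\to-\infty$ for each fixed $y$. The claim follows from Fatou's lemma. Thus $U$ is smooth and proper away from the $q^W$, and
$$
-\Delta U=\Phi'(U)+\sum_{W\prec V}Q^W\delta_{q^W},\qquad\Phi(t)=\sum_ic_ie^{\al_it}.
$$
We argue as in Ding's lemma \cite{cl}. Let $A(t)$ be the area of $\{U>t\}$, and let $B(t)=Q(m^*)+\int_{\{U>t\}}\Phi'(U)$. At regular values $t$,
$$
B=\int_{\{U=t\}}|\nabla U|,\qquad-A'=\int_{\{U=t\}}\frac1{|\nabla U|},\qquad B'=\Phi'A'.
$$
The Cauchy-Schwarz and isoperimetric inequalities give $-A'B\ge4\pi A$, that is, $-(B^2)'\ge8\pi\Phi'A$. Since $B$ is monotone and almost every value is regular,
$$
(Q^V)^2-Q(m^*)^2\ge8\pi\int_\R\Phi'A\,dt=8\pi\int_{\R^2}\Phi(U)=8\pi\bigl(|m^V|-|m^*|\bigr).
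$$
This is the required inequality.
\end{proof}

Let $\rho\in\mathcal F$, and apply Theorem \ref{th:tree} to a divergent Palais-Smale sequence. Then $\mathcal E=0$, and Lemma \ref{lem:defect}(b) yields
\begin{equation}\label{balanced}
\ell^VD^V=0\ \text{ for all }V\ne o,\qquad d^o\ge0,\quad d^o\ne0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Let $|\rho|\le R$. The tree has at most $R/\e_0$ leaves. By Theorem \ref{th:tree}(1) and Lemma \ref{lem:defect}(a), a path from the root contains at most $n$ vertices $V\ne o$ with exactly one child. Hence only finitely many rooted trees occur.

Fix one of them. Let $X$ be the set of all real data $(m^V,\ell^V,d^V)$ which satisfy \eqref{depth}, \eqref{balanced} and
$$
d_i^V\Bigl(m_i^V-\sum_{W\prec V}m_i^W\Bigr)=0\qquad\text{for all }i,V.
$$
We write $\rho=m^o$ and consider a $C^1$ curve in $X$. If two $C^1$ functions satisfy $ab\equiv0$, then $a\dot b\equiv0$, because $b$ vanishes near any time at which $a\ne0$. So $\ell^V\dot D^V=0$, and \eqref{parts} applies with $y^V=\dot m_i^V$. By \eqref{taylor},
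\begin{equation}\label{normal}
\sum_id_i^o\dot\rho_i=\sum_{V\ne o}\ell^V\sum_is_i^V\dot m_i^V=\frac1{4\pi}\sum_{V\ne o}\ell^V\dot D^V=0.
\end{equation}

The set $X$ is semialgebraic. We use three facts from \cite[Chapter 2]{bcr}: such a set is a finite union of connected smooth submanifolds, its projections are semialgebraic, and a semialgebraic set with empty interior lies in the zero set of a non-zero polynomial. By \eqref{normal}, the map $\rho$ has rank less than $n$ on each submanifold. Sard's theorem then gives the first assertion.

Next, fix $\rho^0\in(0,\infty)^n$ and consider the semialgebraic subset of $X$ where $\rho=\lambda\rho^0$ for some $\lambda>0$. Since $\sum_id_i^o\rho_i^0>0$, identity \eqref{normal} shows that $\lambda$ is constant on each of its finitely many pieces. This gives the second assertion.
\end{proof}

For two intensities we need the following result from \cite[Theorem 3.1]{pt} and \cite[Proposition 3.2]{tar}, which is also used in \cite{jy}. For $a\in(0,1)$, the problem
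\begin{equation}\label{string}
-\Delta U=e^U+e^{aU}\ \text{ in }\R^2,\qquad\int_{\R^2}\bigl(e^U+e^{aU}\bigr)=Q<\infty,
\end{equation}
is solvable if and only if $\max\{8\pi,\frac{8\pi}a-8\pi\}<Q<\frac{8\pi}a$. Its solutions satisfy $U=-\frac Q{2\pi}\log|z|+O(1)$ at infinity, and by the Pohozaev identity $\bigl(\int e^U,\frac1a\int e^{aU}\bigr)\in\mathcal C_a$.

A dilation and the addition of a constant to $U$ turn the two coefficients in \eqref{string} into any positive numbers, without changing the masses. Note also that a point of $\mathcal C_a$ is determined by its charge $Q$, and that
$$
\vartheta(Q)=\frac{s_2}{s_1}=\frac{aQ-4\pi}{Q-4\pi}
$$
is strictly increasing for $Q>4\pi$.

\begin{proof}[Proof of Theorem \ref{th:two}: compactness]
Let $\rho\in\mathcal F$. We show that $\rho\in\Gamma_a$. Sum \eqref{depth} along the path from $o$ to a vertex which carries $2$. Since $s_1\ge s_2$, we get $d_1^o\ge d_2^o$. Hence $d_1^o>0$ by \eqref{balanced}.

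Let $V$ be a vertex of positive length, none of whose ancestors has positive length. We call $V$ together with its descendants a \emph{leg}. Outside the legs $d^V=d^o$, so only the legs carry species $1$. By \eqref{balanced} and Lemma \ref{lem:defect}, a leg is a chain on which $D=0$, each vertex carries some species, and no species is carried twice. There are thus three types of legs:
\begin{itemize}
\item a \emph{pure} leaf, of mass $(8\pi,0)$ or $(0,8\pi/a^2)$;
\item a \emph{mixed} leaf, which carries both species and has mass in $\mathcal C_a$ by \eqref{string};
\item a pure leaf $W$ together with its parent $V$, which carries the other species $i$. Here $s_i^W<0$ forces $i=2$ and $a<\frac12$. Then $m_1^V=8\pi$, and $D^V=0$ gives $Q^V=\frac{8\pi}a-8\pi$.
\end{itemize}

Suppose that some leg is a mixed leaf $V$. Then $d_i^o=\ell^Vs_i^V>0$ for $i=1,2$, so all the mass lies in the legs. Moreover $\vartheta(Q^V)=d_2^o/d_1^o$, so all mixed legs have the same mass. A leg of the third type would give $d_2^o/d_1^o\le\vartheta(\frac{8\pi}a-8\pi)<\vartheta(Q^V)$, which is impossible. Hence $\rho\in\Gamma_a$.

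If no leg is mixed, then $\rho_1\in8\pi\N$, so $a\ge\frac12$ by assumption. From $D^V\ge0$ we get $Q^V\ge8\pi$, and thus $s_i^V\ge0$, for all $V\ne o$. By Lemma \ref{lem:defect}(a), only the leaves carry mass. A leaf outside the legs carries only species $2$, and has mass $(0,8\pi/a^2)$ by the classification in \cite{cl}. Again $\rho\in\Gamma_a$.
\end{proof}

\subsection{Toda systems}

We use the normalized masses $\sigma_i=|\al_i|^2m_i/8\pi$, for which $\al_i\cdot Q=4\pi\sum_j\kappa_{ij}\sigma_j$. Then \eqref{refl} reads $R_i\sigma=\sigma-\frac12s_i\mathbf e_i$, and by \eqref{taylor} this map preserves $D$. Consequently $D=0$ on $\mathcal O_p$.

\begin{proposition}\label{pr:mono}
For a Toda system, the masses in Theorem \ref{th:tree} can be written as
$$
\sigma^V=\omega^V+N^V,\qquad N^V\in\Z^n,\qquad V\ne o.
$$
Here $\omega^V\in\mathcal O_p$ if $V$ is marked by the source $p$, and $\omega^V=0$ if $V$ is unmarked. Moreover $N_i^V=\sum_{W\prec V}N_i^W$ whenever $V$ does not carry $i$.
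\end{proposition}

\begin{proof}
We argue by induction from the leaves. Let $\sigma^*,\omega^*,N^*$ be the sums of $\sigma^W,\omega^W,N^W$ over the children of $V$. At most one child is marked, and none is if $V$ is unmarked. So $\omega^*\in\mathcal O_p$ if $V$ is marked, and $\omega^*=0$ otherwise. Let $I$ be the set of species carried by $V$. If $I=\emptyset$, then $\sigma^V=\sigma^*$ and we are done.

The vectors $\al_i$, $i\in I$, are linearly independent. Otherwise, since their mutual products are non-positive, some convex combination $\sum_{i\in I}t_i\al_i$ would vanish. By \eqref{profile}, the integrable function $\prod_i(F_i^V)^{t_i}$ would then be a positive constant times a power of $|z-\hat p|$, or just a positive constant. This is impossible.

Therefore $(\kappa_{ij})_{i,j\in I}$ is a Cartan matrix of finite type. Let $E_i^\pm,H_i$ be Chevalley generators of the corresponding semisimple Lie algebra. We write $\mathfrak h=\bigoplus_{i\in I}\R H_i$ and $\al_i(H_j)=\kappa_{ij}$, so that
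$$
[H,E_i^\pm]=\pm\al_i(H)E_i^\pm\quad(H\in\mathfrak h),\qquad[E_i^+,E_j^-]=\delta_{ij}H_i.
$$
Let $\mathcal G$ be the simply connected compact group whose Lie algebra contains $\sqrt{-1}\,\mathfrak h$ and the elements $cE_i^+-\bar cE_i^-$, $c\in\mathbb C$. For $\zeta\in\mathfrak h$ put $\mathbf t(\zeta)=\exp(2\pi\sqrt{-1}\,\zeta)$. We recall two facts, see \cite[Chapters IV and V]{bd}. First, $\mathbf t(\zeta)$ is central if all the $\al_i(\zeta)$ are integers. Second, $\mathbf t(\zeta)$ and $\mathbf t(\zeta')$ are conjugate only if $\zeta'$ lies in the Weyl orbit of $\zeta$ modulo $\bigoplus_i\Z H_i$.

Let $S$ consist of the points $q^W$ and, if $V$ is marked, of $\hat p$. Define $\Psi:\mathbb C\setminus S\to\mathfrak h$ by $e^{2\al_i(\Psi)}=|\al_i|^2F_i^V/8$ for $i\in I$. By \eqref{profile}, $\Delta\Psi=-2\sum_{j\in I}e^{2\al_j(\Psi)}H_j$. The form
$$
\mathcal A=\Psi_z\,dz-\Psi_{\bar z}\,d\bar z+\sum_{i\in I}e^{\al_i(\Psi)}\bigl(E_i^+dz-E_i^-d\bar z\bigr)
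$$
takes values in the Lie algebra of $\mathcal G$, and it is flat:
$$
d\mathcal A+\mathcal A\wedge\mathcal A=-\Bigl(\frac12\Delta\Psi+\sum_{i\in I}e^{2\al_i(\Psi)}H_i\Bigr)dz\wedge d\bar z=0.
$$

We compute the holonomy of the equation $d\Upsilon=\Upsilon\mathcal A$. Along a circle, the first two terms of $\mathcal A$ have holonomy $\exp(\sqrt{-1}\oint\partial_\nu\Psi)$. Since $\mathcal G$ is compact, the holonomy of $\mathcal A$ differs from this by at most $C\sum_i\oint(F_i^V)^{1/2}$. As $F_i^V\in L^1$, this error tends to zero along suitable circles shrinking to any $q\in S$, and along suitable circles growing to infinity.

On these circles $\oint\partial_\nu\Psi$ tends to $2\pi\xi^q$ and to $2\pi\xi^\infty$ respectively, where
$$
\al_i(\xi^q)=-\frac{\Lambda_i(\{q\})}{4\pi},\qquad\al_i(\xi^\infty)=-\frac{\Lambda_i(\R^2)}{4\pi},\qquad i\in I.
$$
By flatness, and since conjugacy classes are closed, the holonomy around $q$ is conjugate to $\mathbf t(\xi^q)$, and the one along a large circle is conjugate to $\mathbf t(\xi^\infty)$. By the induction hypothesis $\mathbf t(\xi^q)$ is central for $q\ne\hat p$. Hence $\mathbf t(\xi^\infty)$ is conjugate to $\mathbf t(\sum_q\xi^q)$.

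For $\sigma\in\sigma^*+\bigoplus_{i\in I}\R\mathbf e_i$, define $\xi(\sigma)\in\mathfrak h$ by $\al_i(\xi(\sigma))=\beta_i-\sum_j\kappa_{ij}\sigma_j$ for $i\in I$. This is a bijection, with $\xi(\sigma^*)=\sum_q\xi^q$ and $\xi(\sigma^V)=\xi^\infty$. It satisfies $\xi(\sigma+\mathbf e_i)=\xi(\sigma)-H_i$, and the $i$-th simple reflection sends $\xi(\sigma)$ to $\xi(R_i\sigma-\mathbf e_i)$. (If $V$ is unmarked, $R_i$ is taken with $\beta=0$.)

Thus $\sigma^V$ is obtained from $\sigma^*=\omega^*+N^*$ by finitely many maps $R_i$ and translations by $\pm\mathbf e_i$, with $i\in I$. If $V$ is unmarked, these preserve $\Z^n$ and we take $N^V=\sigma^V$. If $V$ is marked, we use at each step
$$
R_i(\omega+N)=R_i\omega+\Bigl(N-\sum_j\kappa_{ij}N_j\,\mathbf e_i\Bigr).
$$
In both cases only the coordinates in $I$ are changed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:toda} and of Theorem \ref{th:main}(2)]
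Suppose that no subsequence converges, and apply Theorem \ref{th:tree}. Then $\mathcal E\le0$, so $d^o\ne0$. Put $N^o=\sum_{W\prec o}N^W$ and $y_i^V=8\pi N_i^V/|\al_i|^2$. For $V\ne o$ the vector $m^V-y^V$ has normalized mass $\omega^V$, so \eqref{taylor} gives
$$
0=D(m^V-y^V)=D^V-4\pi\sum_is_i^Vy_i^V+|Q(y^V)|^2.
$$
By Proposition \ref{pr:mono} we may apply \eqref{parts} to $y_i^V$. Together with \eqref{energy}, this yields
$$
0\ge\mathcal E=\frac1{4\pi}\sum_{V\ne o}\ell^V|Q(y^V)|^2-\sum_id_i^oy_i^o.
$$
Hence there is an index $i$ with $d_i^o>0$ and $N_i^o\ge0$. The root does not carry $i$, so
$$
\frac{|\al_i|^2\rho_i}{8\pi}=N_i^o+\sum_{W\prec o}\omega_i^W\in\Sigma_i,
$$
contrary to the assumption. Finally, the cases of Theorem \ref{th:main}(2) are Toda systems with $P=\emptyset$, since $\kappa_{12}=2\al_1/\al_2$ and $\kappa_{21}=2\al_2/\al_1$ are negative integers.
\end{proof}

\section{Divergent Palais-Smale sequences}\label{sec:div}

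In this section $P=\emptyset$. We first prove a partial converse of Theorem \ref{th:tree}, and then apply it to suitable trees.

\subsection{Test functions}

A \emph{model} is a finite rooted tree with at least one edge, together with the following data.
\begin{itemize}
\item[(i)] For each vertex $V$, distinct points $q^W$, $W\prec V$, and bounded functions $F_i^V\ge0$. These live on $M$ if $V=o$. Otherwise they live on $\R^2$, and $F_i^V=O(|z|^{-2-\e})$ for some $\e\in(0,1)$. At the leaves $F^V\ne0$. We set $m^V=\int F^V+\sum_{W\prec V}m^W$ and assume that $\rho=m^o\in(0,\infty)^n$.
\item[(ii)] Potentials $U^V$. At the root,
$$
U^o=\sum_i\al_i\int G(\cdot,y)F_i^o(y)+\sum_{W\prec o}Q^WG(\cdot,q^W).
$$
For $V\ne o$, $U^V$ is given up to an additive constant by the same formula with $-\frac1{2\pi}\log|z-y|$ in place of $G$.
\item[(iii)] Constants $c_i>0$, lengths $\ell^V>0$ and depths $d_i^V$ satisfying \eqref{depth}. For all $i$ and $V$ we require
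$$
\text{either}\quad d_i^V>0\text{ and }F_i^V=0,\qquad\text{or}\quad d_i^V=0\text{ and }F_i^V=c_ih_i^Ve^{\al_i\cdot U^V}.
$$
Here $h_i^o=h_i$. For $V\ne o$, $h_i^V$ is the constant $h_i(q^W)$, where $W$ is the child of $o$ on the path to $V$.
\end{itemize}
No equilibrium condition is imposed on the points $q^W$. We define $\mathcal E$ by \eqref{energy}; the two expressions agree by \eqref{parts}.

\begin{proposition}\label{pr:model}
For every model there are $u_L\in\mathring H^1(M;\mathbb E)$ such that, as $L\to\infty$,
$$
J_\rho'(u_L)\to0,\qquad J_\rho(u_L)=\mathcal EL+O(1),\qquad\|\nabla u_L\|_{L^2}\to\infty.
$$
If the lengths and depths vary in a compact set of values satisfying (iii), these estimates are uniform and $u_L$ depends on them continuously.
\end{proposition}

\begin{proof}
Around each $q^W$, $W\prec o$, take a chart whose conformal factor is $1$ at the origin. Put $r^o=1$, $A^o=0$, and
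$$
r^V=r^{V^-}e^{-\ell^VL},\qquad A^V=A^{V^-}+\frac{\ell^VQ^V}{2\pi},\qquad x^V=x^{V^-}+r^{V^-}q^V,
$$
except that $x^V=0$ in the relevant chart when $V\prec o$. Let $u^o=U^o$ and
$$
u^V(x)=U^V\Bigl(\frac{x-x^V}{r^V}\Bigr)+LA^V.
$$
We denote by $F^V_{i,L}$ the density on $M$ obtained from $F_i^V$ by this change of variables.

For $V\ne o$ define $\tau=\tau(x)$ by $|x-x^V|=r^{V^-}e^{-\tau\ell^VL}$. Let $\zeta^V$ be $0$ for $\tau\le\frac13$, $1$ for $\tau\ge\frac23$, and $3\tau-1$ in between. Then $\|\nabla\zeta^V\|_{L^2}^2=O(1/L)$. With $\zeta^o=1$, the functions $\chi^V=\zeta^V-\sum_{W\prec V}\zeta^W$ form a partition of unity for large $L$. We set
$$
u=\sum_V\chi^Vu^V,\qquad u_L=u-\int_Mu\,dV_g.
$$
Note that $\int_Mu\,dV_g=O(1)$.

Consider the \emph{neck} $\{Cr^V\le|x-x^V|\le r^{V^-}/C\}$, with $C$ large and fixed. By (i) and (ii), both $u^V$ and $u^{V^-}$ are equal there to
\begin{equation}\label{match}
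L\bigl((1-\tau)A^{V^-}+\tau A^V\bigr)+O(1).
\end{equation}
Their gradients differ from $-\frac{Q^V}{2\pi}\nabla\log|x-x^V|$ by at most
\begin{equation}\label{match2}
\frac C{|x-x^V|}\left[\Bigl(\frac{r^V}{|x-x^V|}\Bigr)^\e+\frac{|x-x^V|}{r^{V^-}}\right].
\end{equation}
It follows that
\begin{equation}\label{dirichlet}
\int_M|\nabla u|^2\,dV_g=\frac L{2\pi}\sum_{V\ne o}\ell^V|Q^V|^2+O(1).
\end{equation}
If $V\ne o$ carries $i$, then $s_i^V>0$ by the decay in (i). So $Q^V\ne0$ at the leaves, and \eqref{dirichlet} tends to infinity. For the same reason, $d_i^V$ and $d_i^{V^-}$ are never both zero.

Call a function $b$ \emph{negligible} if $\|b\|_{L^1}\le Ce^{-L/C}$ and $\|b\|_{L^\infty}\le e^{CL}$ for some $C$. Such a function tends to zero in the dual of $\mathring H^1$. Indeed, if $\|\nabla\varphi\|_{L^2}\le1$, then splitting at $|\varphi|=(C+1)L$ gives
$$
\int_M|b||\varphi|\le(C+1)L\|b\|_{L^1}+e^{-L}\int_Me^{2|\varphi|}=o(1).
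$$

By \eqref{match}, $\nabla u-\sum_V\chi^V\nabla u^V=O(L^{-1/2})$ in $L^2$. By \eqref{match2}, $\sum_V\nabla\chi^V\cdot\nabla u^V$ is negligible, and so is $1-\chi^o$. Therefore, in the dual of $\mathring H^1$,
\begin{equation}\label{laplace}
-\Delta u=\sum_i\al_i\Bigl(\sum_V\chi^VF^V_{i,L}-\rho_i\Bigr)+o(1).
\end{equation}

We compare the right-hand side with $g_i=c_ie^{-Ld_i^o}h_ie^{\al_i\cdot u}$. By \eqref{depth},
$$
(r^V)^2e^{L(\al_i\cdot A^V-d_i^o)}=e^{-Ld_i^V}.
$$
So on $\{\chi^V=1\}$, in the variable of $V$, the measure $g_i\,dV_g$ has density
$$
\bigl(1+O(e^{-L/C})\bigr)\,e^{-Ld_i^V}c_ih_i^Ve^{\al_i\cdot U^V}.
$$
On the neck of $V$, \eqref{match} gives
$$
|x-x^V|^2g_i\le C\exp\bigl(-L[(1-\tau)d_i^{V^-}+\tau d_i^V]\bigr).
$$
Hence $g_i$ is negligible on the regions $\frac13\le\tau\le\frac23$, and on $\{\chi^V=1\}$ when $d_i^V>0$. When $d_i^V=0$, it differs from $F^V_{i,L}$ on $\{\chi^V=1\}$ by a negligible function, and by (i) the mass of $F_i^V$ outside this set is exponentially small.

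We conclude that $g_i-\sum_V\chi^VF^V_{i,L}$ is negligible and that $\int_Mg_i\,dV_g=\rho_i+O(e^{-L/C})$. It follows that
$$
\frac{\rho_ih_ie^{\al_i\cdot u}}{\int_Mh_ie^{\al_i\cdot u}\,dV_g}-\sum_V\chi^VF^V_{i,L}\ \text{ is negligible},\qquad\log\int_Mh_ie^{\al_i\cdot u}\,dV_g=Ld_i^o+O(1).
$$
Together with \eqref{dirichlet} and \eqref{laplace}, this proves the estimates. All the constants are locally uniform in the lengths and depths, and continuity is clear from the formula for $u$.
\end{proof}

\subsection{Construction of the trees}

Let $\sA_i$ denote a leaf which carries only species $i$, with $F_i=8|\al_i|^{-2}(1+|z|^2)^{-2}$. It has $m_i=8\pi/|\al_i|^2$, $s_i=2$ and $D=0$. Whenever it is attached to a vertex $V$ with $d_i^V>0$, we give it the length $d_i^V/2$, so that its own depth $d_i$ is zero.

At a vertex $V\ne o$ which carries a single species, the constant factor required in (iii) can always be obtained by adding a constant to $U^V$. We do so without further mention.

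\begin{proof}[Proof of Theorem \ref{th:two}: failure on $\Gamma_a$]
Let $\rho=Nm+(8\pi j,8\pi l/a^2)$ with $m\in\mathcal C_a$. Take $F^o=0$, $c_i=1$ and $d_i^o=s_i(m)>0$. Attach to the root $N$ mixed leaves of mass $m$ and length $1$. Their profiles are solutions of \eqref{string}, dilated and shifted so as to have the coefficients required in (iii). Attach also $j$ leaves $\sA_1$ and $l$ leaves $\sA_2$.

The depth of the absent species is positive at these pure leaves, because
$$
\vartheta(8\pi)<\frac{d_2^o}{d_1^o}=\vartheta(Q(m))<\vartheta\Bigl(\frac{8\pi}a\Bigr).
$$
So we have a model. All its defects vanish, hence $\mathcal E=0$, and Proposition \ref{pr:model} gives a divergent Palais-Smale sequence.
\end{proof}

To reach an open set of parameters we need profiles whose mass can be varied. They come from spherical triangles; see \cite{ere} for the complete theory.

\begin{lemma}\label{lem:triangle}
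Let $b>0$ have fractional part $b_0\ne0$, and let $|1-2b_0|<\gamma<1$. There is a solution of
$$
-\Delta\log F=F-4\pi b(\delta_1+\delta_{-1})\ \text{ in }\mathbb C,\qquad\int F=8\pi b+4\pi(1+\gamma),
$$
which is comparable to $|z\mp1|^{2b}$ near $\pm1$ and to $|z|^{-2-2\gamma}$ near infinity.
\end{lemma}

\begin{proof}
The inequalities on $\gamma$ are the conditions for the existence of a convex spherical triangle with angles $\pi b_0,\pi b_0,\pi\gamma$. Glue a hemisphere along its base. The two base angles increase by $\pi$, and the base is replaced by the complementary arc of its great circle. Repeat this until the base angles are $\pi(1+b)$.

The double of this triangle is a sphere of curvature $1$ with conical angles $2\pi(1+b)$, $2\pi(1+b)$ and $2\pi\gamma$. Choose a conformal coordinate in which the conical points are $1,-1,\infty$, and write the metric as $\frac12F|dz|^2$. This gives the equation and the asymptotics. The value of $\int F$ follows from the divergence theorem.
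\end{proof}

Suppose that a vertex $V$ has two children, both with $\al_i\cdot Q^W=-4\pi b$, where $b$ is as in the lemma. We place them at $\pm1$ and let $V$ carry only species $i$, with $F_i^V=F/|\al_i|^2$. Then $\log F_i^V-\al_i\cdot U^V$ is bounded and harmonic, hence constant, as required in (iii). We call $V$ a \emph{triangle vertex} of species $i$ and angle $\gamma$. It has $s_i^V=2\gamma$.

\begin{proof}[Proof of Theorem \ref{th:nontoda}]
We may assume that $b=-\kappa_{21}>0$ is not an integer. Note that $\al_2\cdot Q^{\sA_1}=-4\pi b$.

\medskip

\emph{Step 1: a branch with two free masses.} We define three types of vertices.
\begin{itemize}
\item $\sX$ is a triangle vertex of species $2$ and angle $\gamma$, with two children $\sA_1$.
\item $\sY$ carries nothing. Its children are one vertex $\sX$ and $N$ leaves $\sA_2$. Since $\al_1\cdot\al_2<0$, we can choose $N\ge1$ and $\gamma$ so that $b'=-\al_1\cdot Q^\sY/4\pi$ is positive and not an integer.
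\item $\sZ$ is a triangle vertex of species $1$ and angle $\gamma'$, with two children $\sY$.
\end{itemize}
We attach one vertex $\sZ$ to the root. The mass $m_2^\sZ$ is a non-constant affine function of $\gamma$ alone, and $m_1^\sZ$ is affine in $(\gamma,\gamma')$ and non-constant in $\gamma'$. So $(\gamma,\gamma')\mapsto(m_1^\sZ,m_2^\sZ)$ is an open map.

We have $s_1^\sY=-2b'-2$ and $s_2^\sY>2$. Take $\ell^\sY=1$ and $\ell^\sX=\eta$, and determine $d_1,d_2$ from \eqref{depth} and the conditions $d_1^\sZ=d_2^\sX=0$. We get
\begin{equation}\label{table}
\begin{aligned}
&d_1^o=2\gamma'\ell^\sZ,&\qquad&d_1^\sY=2b'+2,&\qquad&d_1^\sX=2b'+2-\eta s_1^\sX,\\
&d_2^\sY=2\gamma\eta,&&d_2^\sZ=2\gamma\eta+s_2^\sY,&&d_2^o=d_2^\sZ+\ell^\sZ s_2^\sZ.
\end{aligned}
\end{equation}
These numbers are positive if $\eta$ and $\ell^\sZ$ are small and positive. At a leaf $\sA_i$ the depths of the other species are positive, since their slopes are at most $-2$.

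\medskip

\emph{Step 2: balancing the energy.} Let $\sP_+$ be a vertex which carries nothing and has the children $\sA_1$ and $\sA_2$. Let $\sP_-$ be one which carries nothing and has two children $\sA_1$. Then
$$
D^{\sP_+}=2\,Q^{\sA_1}\cdot Q^{\sA_2}<0,\qquad D^{\sP_-}=2\,|Q^{\sA_1}|^2>0.
$$
Attach $N'$ copies of each to the root, with lengths $\ell_\pm\in(0,\ell_0]$. Here $\ell_0$ is so small that $d_1$ and $d_2$ remain positive at $\sP_\pm$; it does not depend on $N'$. Since the leaves have zero defect,
$$
\mathcal E=\mathcal E_0-\frac{N'}{4\pi}\bigl(\ell_+D^{\sP_+}+\ell_-D^{\sP_-}\bigr),
$$
where $\mathcal E_0$ is the contribution of the branch of Step 1. We fix $N'$ so large that $\mathcal E$ takes both signs on a closed segment of values $(\ell_+,\ell_-)$ in $(0,\ell_0]^2$.

\medskip

\emph{Step 3: the other species.} For $j\ge3$ take any $\rho_j>0$ with $\sum_{j\ge3}|\al_j|^2\rho_j<8\pi$, and put $d_j^o=0$. Since $\al_j\cdot Q^V\le0$, we have $d_j^V>0$ for $V\ne o$. For the same reason the weights
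$$
h_j^*=h_j\exp\Bigl(\sum_{W\prec o}\al_j\cdot Q^W\,G(\cdot,q^W)\Bigr)
$$
are bounded. By the Moser-Trudinger inequality, the functional
$$
\frac12\int_M|\nabla U|^2\,dV_g-\sum_{j\ge3}\rho_j\log\int_Mh_j^*e^{\al_j\cdot U}dV_g
$$
has a minimizer $U$ in $\mathring H^1(M;\mathbb E)$, and $U$ is of class $C^1$. We set $F_j^o=c_jh_j^*e^{\al_j\cdot U}$, with $c_j$ chosen so that $\int F_j^o=\rho_j$. We also set $F_1^o=F_2^o=0$ and $c_1=c_2=1$. Then $U^o=U+\sum_{W\prec o}Q^WG(\cdot,q^W)$, and we have a model.

\medskip

\emph{Step 4: conclusion.} Fix $c\in\R$ and apply Proposition \ref{pr:model} along the segment of Step 2. For large $L$, the intermediate value theorem gives a point of the segment at which $J_\rho(u_L)=c$. This proves \eqref{fail}.

All the conditions imposed above persist under small changes of $(\gamma,\gamma')$, and the masses do not depend on $M$ or on the $h_i$. The resulting parameters $\rho$ therefore fill an open set which depends only on the $\al_i$.
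\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(3)]
The intensities take both signs. If $n=2$, the system is competitive and $\kappa_{12}\kappa_{21}=4$. It is a Toda system only in case (2), so Theorem \ref{th:nontoda} applies.

Let $n\ge3$. Replacing $u$ by $-u$, we may assume that at least two intensities are positive. Let $\al_1$ be the positive and $\al_2$ the negative intensity closest to zero. For $j=1,2$, let $I_j$ be the set of indices $i\ge3$ such that $\al_i$ has the sign of $\al_j$. Thus $I_1\ne\emptyset$, and $\al_i/\al_j>1$ for $i\in I_j$. We modify the previous construction by putting these species into the leaves.

\medskip

\emph{Step 1: new leaves.} Fix $j\in\{1,2\}$. For small $t_i\ge0$, $i\in I_j$, and $t_j=1$, consider the radial solution of
$$
-\Delta U=\sum_{i\in I_j\cup\{j\}}\al_it_ie^{\al_iU},\qquad U(0)=0.
$$
The function $-\al_jrU'$ is increasing, and it tends to $4$ when $t_i=0$ for all $i\in I_j$. So for small $t_i$ it exceeds $3$ beyond a fixed radius, and $e^{\al_iU}\le C(1+r)^{-3}$ uniformly. The integrals $\int e^{\al_iU}$ are then positive and continuous in $t$.

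Apply Brouwer's theorem to the map $(t_i)_{i\in I_j}\mapsto(m_i/\int e^{\al_iU})_{i\in I_j}$. It shows that the masses $m_i=t_i\int e^{\al_iU}$, $i\in I_j$, can be given arbitrary small positive values. Multiplying the equation by $r^2U'$ and integrating in $r$, we find $D(m)=0$. This determines $m_j$, which is close to $8\pi/\al_j^2$, as a continuous function of the other masses.

Let $\sA_j'$ be the leaf with $F_i=t_ie^{\al_iU}$. If $I_j\ne\emptyset$, then $Q^2=8\pi|m|<8\pi Q/\al_j$. So $|Q^{\sA_j'}|$ is slightly less than $8\pi/|\al_j|$, and $0<s_j^{\sA_j'}<2$. In particular $b=-\al_2Q^{\sA_1'}/4\pi$ is positive and, if the prescribed masses are small, not an integer.

\medskip

\emph{Step 2: the tree.} Build $\sX,\sY,\sZ$ as before, with $\sA_j'$ in place of $\sA_j$. If $I_2\ne\emptyset$, take $\gamma$ so close to $1$ that $2\gamma>s_2^{\sA_2'}$. Formulas \eqref{table} remain valid. The new leaves get the lengths
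$$
\ell^{\sA_1'}=\frac{d_1^\sX}{s_1^{\sA_1'}},\qquad\ell^{\sA_2'}=\frac{2\gamma\eta}{s_2^{\sA_2'}},
$$
so that $d_j$ vanishes at $\sA_j'$. Since $Q^\sZ>0$, we have $s_2^\sZ<0$, and we now choose $\ell^\sZ>0$ so that $d_2^o=1$. We attach the vertices $\sP_\pm$, with their pure leaves, as before, and we take $F^o=0$. The depths $d_1,d_2$ then satisfy (iii).

Let $\tau^V$ be the sum of the lengths from $o$ to $V$, so that $\tau^\sY=\ell^\sZ+1$. For small $\ell_0$, the leaves below $\sP_\pm$ have $\tau$ close to $\gamma'\ell^\sZ$ or to $\frac12$. Hence every vertex other than those of type $\sX,\sA_1',\sA_2'$ has $\tau^V\le\tau^\sY$. For small $\eta$, the largest value of $\tau$ is attained exactly at the leaves $\sA_1'$. If $I_2\ne\emptyset$, we also have $\tau^\sX<\tau^{\sA_2'}$.

For $i\in I_j$ define
$$
d_i^V=\frac{\al_i}{\al_j}\,d_j^V+2\Bigl(\frac{\al_i}{\al_j}-1\Bigr)\bigl(\tau^{\sA_j'}-\tau^V\bigr).
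$$
These numbers satisfy \eqref{depth} and vanish at $\sA_j'$. The ordering of the $\tau^V$ shows that they are positive at all other vertices, except possibly when $j=2$ and $V=\sA_1'$. In that case $s_i^V<0$, so $d_i^V>d_i^\sX>0$.

All the leaves $\sA_j'$ lie over the same point $q^\sZ\in M$. Thus (iii) holds at these leaves with $c_i=t_i/h_i(q^\sZ)$. Every other vertex carries at most one species, so we have a model.

\medskip

\emph{Step 3: conclusion.} As before, $\mathcal E$ takes both signs when $N'$ is large, and we obtain \eqref{fail}. The construction persists under small changes of $\gamma$, $\gamma'$ and the masses $m_i$, $i\ge3$. For $i\ge3$, $\rho_i$ is a fixed positive multiple of $m_i$. Once these masses are fixed, $\rho_2$ is a strictly increasing function of $\gamma$. Once $\gamma$ is fixed too, $\rho_1$ is a strictly increasing function of $\gamma'$. The map from these $n$ parameters to $\rho$ is therefore continuous and injective, so its image is open. This image depends only on the $\al_i$.
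\end{proof}

\begin{remark}\label{rem:energy}
The energy bound in Theorem \ref{th:toda} cannot be removed. Take $(\al_1,\al_2)=(1,-1)$ and $\rho_1,\rho_2\in(8\pi,12\pi)$. Let the root carry both species, with the densities of a minimizer for the parameters $\rho_i-8\pi$, and attach one vertex $\sP_+$. It has charge $0$ and slopes $-2$, so this is a model, and $\mathcal E>0$. Proposition \ref{pr:model} gives $J_\rho'(u_L)\to0$ and $J_\rho(u_L)\to+\infty$, although $\rho_1,\rho_2\notin8\pi\N$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bat} L. Battaglia, \emph{Existence and multiplicity result for the singular Toda system}, J. Math. Anal. Appl. 424 (2015), 49--85.

\bibitem{bjmr} L. Battaglia, A. Jevnikar, A. Malchiodi, D. Ruiz, \emph{A general existence result for the Toda system on compact surfaces}, Adv. Math. 285 (2015), 937--979.

\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

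\bibitem{bm} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{bd} T. Br\"ocker, T. tom Dieck, \emph{Representations of Compact Lie Groups}, Springer, 1985.

\bibitem{cl} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{ere} A. Eremenko, \emph{Metrics of positive curvature with conic singularities on the sphere}, Proc. Amer. Math. Soc. 132 (2004), 3349--3355.

\bibitem{jy} A. Jevnikar, W. Yang, \emph{A mean field equation involving positively supported probability measures: blow-up phenomena and variational aspects}, arXiv:1605.08560.

\bibitem{jy2} A. Jevnikar, W. Yang, \emph{Analytic aspects of the Tzitz\'eica equation: blow-up analysis and existence results}, arXiv:1605.01875.

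\bibitem{jlw} J. Jost, C.-S. Lin, G. Wang, \emph{Analytic aspects of the Toda system. II. Bubbling behavior and existence of solutions}, Comm. Pure Appl. Math. 59 (2006), 526--558.

\bibitem{kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem{ls} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{lwyz} C.-S. Lin, J. Wei, W. Yang, L. Zhang, \emph{On rank-2 Toda systems with arbitrary singularities: local mass and new estimates}, Anal. PDE 11 (2018), 873--898.

\bibitem{lyz} C.-S. Lin, W. Yang, X. Zhong, \emph{A priori estimates of Toda systems, I: the Lie algebras of $A_n$, $B_n$, $C_n$ and $G_2$}, J. Differential Geom. 114 (2020), 337--391.

\bibitem{mmm} A. Malchiodi, F. Malizia, L. Martinazzi, \emph{Quantization for Palais-Smale sequences of the Liouville functional on closed surfaces}, arXiv:2609.21851.

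\bibitem{mal} F. Malizia, \emph{Compactness of Palais-Smale sequences with controlled Morse index for a Liouville type functional}, arXiv:2409.06515.

\bibitem{nie} Z. Nie, \emph{Analysis of blowup masses in constant-coefficient Toda systems: W-invariants and Weyl orbits}, arXiv:2610.38905.

\bibitem{os} H. Ohtsuka, T. Suzuki, \emph{Palais-Smale sequence relative to the Trudinger-Moser inequality}, Calc. Var. Partial Differential Equations 17 (2003), 235--255.

\bibitem{ons} L. Onsager, \emph{Statistical hydrodynamics}, Nuovo Cimento Suppl. 6 (1949), 279--287.

\bibitem{par} T. H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. 44 (1996), 595--633.

\bibitem{pt} A. Poliakovsky, G. Tarantello, \emph{On a planar Liouville-type problem in the study of selfgravitating strings}, J. Differential Equations 252 (2012), 3668--3693.

\bibitem{ss} K. Sawada, T. Suzuki, \emph{Derivation of the equilibrium mean field equations of point vortex and vortex filament system}, Theoret. Appl. Mech. Japan 56 (2008), 285--290.

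\bibitem{str} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{st} M. Struwe, G. Tarantello, \emph{On multivortex solutions in Chern-Simons gauge theory}, Boll. Unione Mat. Ital. Sez. B (8) 1 (1998), 109--121.

\bibitem{tar} G. Tarantello, \emph{Blow-up analysis for a cosmic strings equation}, J. Funct. Anal. 272 (2017), 255--338.

\end{thebibliography}

\end{document}
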